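\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\erf}{erf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
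\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Joint densities for the fractional heat equation]{Joint densities for the fractional heat equation with a single noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a nonlinear heat equation on a smooth bounded domain of $\R^n$ with Dirichlet boundary conditions. It is driven by one scalar fractional Brownian motion of arbitrary Hurst parameter, through a coefficient which does not depend on the space variable. For a large class of analytic coefficients, we determine exactly which finite dimensional distributions of the solution are absolutely continuous. When $n\le3$, the values at finitely many points have a joint density unless a symmetry of the domain and of the initial condition forces two of them to be equal. In general the symmetry group has to be replaced by an algebra of functions, as an example in $\R^{16}$ shows.
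\end{abstract}

\maketitle

\section{Introduction}

The study of the laws of solutions to nonlinear PDEs driven by fractional Brownian motion was started by Deya and Tindel \cite{DT}. For the Dirichlet heat equation on $(0,1)$ with a finite dimensional noise of Hurst parameter $H>1/2$, they proved that the value of the solution at one point has a density, and that this density is smooth when the coefficients are regularized. That question is an elliptic one, since the noise acts directly on the quantity which is observed. The law of the solution as a random field is a different matter. As soon as more values are observed than there are noises, a density can only come from the interaction between the noise and the Laplacian.

\smallskip

Infinite dimensional versions of H\"ormander's theorem address this situation: see \cite{BM,HM} for additive noise, \cite{GH} for multiplicative Brownian noise and \cite{NO} for fractional noise with $H>1/2$. They take a bracket condition as an assumption. In applications it is usually checked by computations on an explicit basis of eigenfunctions, with a forcing whose spatial profiles are chosen for the purpose. The equation of \cite{DT} has no such profiles, and its very first bracket contains a distribution carried by the boundary.

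\smallskip

In this article we settle the question of absolute continuity in the most degenerate case, that of a single noise, and in any space dimension. Let $\cO\subset\R^n$ be a bounded connected open set with smooth boundary, and let $S_t$ be its Dirichlet heat semigroup. We consider
\begin{equation}\label{eq:main}
Y_t=S_t\vp+\int_0^tS_{t-s}f(Y_s)\,dB_s ,
\end{equation}
where $B$ is a real fractional Brownian motion with any Hurst parameter $H\in(0,1)$, and the integral is understood pathwise. The function $f:\R\to\R$ is positive, analytic and sufficiently nonlinear (Hypotheses \ref{hyp:1} and \ref{hyp:2}). For instance $f=2+\tanh$ is allowed for every $\vp$, and $f=2+\sin$ is allowed for $\vp=0$. Our results are as follows.
\begin{enumerate}
\item Let $\cA_\vp$ be the smallest closed algebra of continuous functions which contains $\vp$ and the functions $S_t1$ and is stable under the semigroup. Finitely many linear functionals of $Y_t$ have a joint density \emph{if and only if} they are linearly independent on $\cA_\vp$. Several times can be observed at once. This is Theorem \ref{thm:main}.
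\item If $n\le3$, then $\cA_\vp$ consists of all the functions invariant under the isometries which preserve $\cO$ and $\vp$ (Theorem \ref{thm:geom}). Thus $(Y_t(x_1),\dots,Y_t(x_k))$ has a density if and only if no such isometry maps one of the points to another. On a domain without symmetry, every finite dimensional distribution is absolutely continuous.
\item The last description fails in $\R^{16}$. There is a domain with a finite symmetry group on which the solution started from $0$ is almost surely constant along the fibres of the octonionic Hopf map (Proposition \ref{prop:hopf}).
\end{enumerate}
No genericity is assumed on the domain, on the initial condition or on the time. By contrast, for constant $f$ the answer depends on the multiplicities of the eigenvalues and on the means of the eigenfunctions, which are understood for generic domains \cite{Bou}. We do not address the smoothness of the densities.

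\smallskip

As in Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS}, analyticity reduces the problem to finding one path at which the derivative of the It\^o map has full rank. We then enlarge the set of available vector fields, in the spirit of the saturation method \cite{AS,GHM}. The closest result of this kind that we know is due to Buffe, Duca and Parada \cite{BDP}, who characterize saturation for polynomial equations with additive forcing on compact manifolds by a Stone--Weierstrass type theorem. Three new steps are needed here. First, short excursions of the noise create a boundary layer, from which we extract constant vector fields spanning $\cA_0$. Second, the Lie algebra which these generate with $\Delta$ turns out to be associative, and the geometry of $\R^n$ forces it to contain the spectral projections in its closure. Third, these projections and rapidly oscillating multipliers give access to the algebra generated by $\vp$, although no additive direction carries any information about $\vp$. The algebra $\cA_\vp$ is an analogue of the Laplacian algebras of Mendes and Radeschi \cite{MR}, and the example in $\R^{16}$ uses one of the Clifford foliations of \cite{Rad}.

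\smallskip

Section \ref{sec:setting} introduces $\cA_\vp$, solves \eqref{eq:main} and gives the criterion for absolute continuity. The main theorem is proved in Section \ref{sec:density}. Section \ref{sec:geom} compares $\cA_\vp$ with the symmetries of the domain.

\medskip

\noindent\textbf{Notation.} The letter $C$ denotes constants whose value may change, $d(x)$ is the distance to $\partial\cO$, and $\cC_0$ is the space of continuous functions on $\overline\cO$ vanishing on $\partial\cO$. We write $P_\la$ for the projection on the eigenspace of $-\Delta$ with eigenvalue $\la$, and $e_1>0$ for a first eigenfunction, with eigenvalue $\la_1$. We set $\cD=\bigcap_j\dom(\Delta^j)$ and denote its dual by $\cD'$, so that $S_t\cD'\subset\cD$ for $t>0$. Fr\'echet derivatives are written $D$, and ``measure'' means finite signed Borel measure on $\cO$.

\section{Setting}\label{sec:setting}

The following assumption is in force throughout.

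\begin{hypothesis}\label{hyp:1}
The function $f$ is real analytic and bounded, all its derivatives are bounded, and $\inf f>0$. The initial condition $\vp$ belongs to $C^2(\overline\cO)\cap\cC_0$.
\end{hypothesis}

We set $G(y)=\int_0^ydz/f(z)$, $g=G^{-1}$ and $a=f'\circ g$. The function $a$ is analytic, and it is bounded together with each of its derivatives. The flow of $\dot y=f(y)$ is $\psi_c(y)=g(G(y)+c)$.

\subsection{Algebras preserved by the heat semigroup}

\begin{definition}
We denote by $\cA_\vp$ the smallest closed subalgebra of $\cC_0$ which contains $\vp$ and $S_t1$ and is stable under $S_t$, for all $t>0$. We write $x\sim_\vp x'$ if $F(x)=F(x')$ for all $F\in\cA_\vp$. A function is \emph{$\vp$-basic} if it is constant on the classes of $\sim_\vp$.
\end{definition}

Since $S_t1>0$, the Stone--Weierstrass theorem says that $\cA_\vp$ is the set of all $\vp$-basic elements of $\cC_0$.

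\begin{lemma}\label{lem:alg}
\emph{(i)} The algebra $\cA_\vp$ is the closed span of the eigenfunctions which it contains, and $e_1$ is one of them.

\noindent\emph{(ii)} Let $F_0$ be smooth and $\vp$-basic on $\cO$. The smooth $\vp$-basic functions on $\{F_0>0\}$ are stable under $\Delta$ and under $(F,F')\mapsto\nabla F\cdot\nabla F'$.

\noindent\emph{(iii)} Let $E$ be a space spanned by eigenfunctions, with closure $\overline E$ in $L^2$, and suppose that $vw\in\overline E$ for all $v,w\in E$. Then $\overline E\cap\cC_0$ is the uniform closure of $E$, and it is an algebra stable under $S_t$.
\end{lemma}

\begin{proof}
For $F\in\cC_0$, the series $S_tF=\sum_\la e^{-\la t}P_\la F$ converges uniformly, and $S_tF\to F$ uniformly as $t\to0$. This gives (iii). If $F\in\cA_\vp$ and $P_\la F$ is its first nonzero component, then $e^{\la t}S_tF\to P_\la F$ uniformly as $t\to\infty$. Subtracting and iterating, we get (i).

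For (ii), multiply $F$ by $\zeta(e_1)\zeta(F_0)$, where $\zeta$ vanishes near $0$ and equals $1$ outside a small neighbourhood of $0$. We may thus assume that $F$ has compact support. Then $F\in\cA_\vp$ and $\Delta F=\lim_{t\to0}(S_tF-F)/t\in\cA_\vp$. Finally $2\nabla F\cdot\nabla F'=\Delta(FF')-F\Delta F'-F'\Delta F$.
\end{proof}

\subsection{The It\^o map}

Fix a horizon $T$ and $0<\ga<\min(H,1/2)$. Let $\cC^\ga$ be the closure, for the $\ga$-H\"older norm on $[0,T]$, of the smooth paths vanishing at $0$. It contains the Lipschitz paths vanishing at $0$ and almost every path of $B$. We use the following classical consequences of the Gaussian bounds for the heat kernel $p_r$ \cite[Chapter IV]{LSU}. For $0<r\le T$ and $i,j\in\{0,1\}$,
\begin{align}
|\nabla_x^jp_r(x,y)|&\le Cr^{-(n+j)/2}\min\big(1,d(y)/\sqrt r\big)\,e^{-|x-y|^2/Cr},\label{eq:ker}\\
|\nabla^j\Delta^i(1-S_r1)|&\le Cr^{-i-j/2}e^{-d^2/Cr}.\label{eq:one}
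\end{align}
For a Lipschitz path $h$, let $Y(h)$ be the solution of \eqref{eq:main} with $dB_s$ replaced by $\dot h_s\,ds$.

\begin{proposition}\label{prop:ito}
The map $h\mapsto Y(h)$ extends to a real analytic map from $\cC^\ga$ to $C([0,T];\cC_0)$. Moreover $Y_t(h)$ belongs to $\cA_\vp$ and only depends on $h|_{[0,t]}$.
\end{proposition}

\begin{proof}
For Lipschitz $h$, parabolic regularity and the chain rule show that $W=G(Y)$ solves $\partial_tW=\Delta W+a(W)|\nabla W|^2+\dot h$ with Dirichlet conditions. That is,
\begin{equation}\label{eq:lamperti}
W_t=S_tG(\vp)+Z_t(h)+\cN(W)_t,
\end{equation}
where
\[
Z_t(h)=h_tS_t1+\int_0^t(h_s-h_t)\Delta S_{t-s}1\,ds,\qquad \cN(W)_t=\int_0^tS_{t-s}\big(a(W_s)|\nabla W_s|^2\big)ds .
\]
We solve \eqref{eq:lamperti} for every $h\in\cC^\ga$. Put $|w|_*=\sup d^{1-2\ga}|\nabla w|$, so that $|w|\le C|w|_*d^{2\ga}$ for $w\in\cC_0$. Let $\cX$ be the Banach space of those $W\in C([0,T];\cC_0)$ for which $\nabla W$ is continuous on $[0,T]\times\cO$ and $\|W\|_\cX=\sup_t|W_t|_*$ is finite.

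By \eqref{eq:one}, $\|Z(h)\|_\cX\le C\|h\|_\ga$. If $|F|\le d^{4\ga-2}$, then \eqref{eq:ker} gives $|\nabla S_rF|\le Cr^{-1/2}(d+\sqrt r)^{4\ga-2}$, hence $|S_rF|_*\le Cr^{\ga-1}$. So $\cN$ is real analytic on $\cX$, and on the ball of radius $R$
\[
|\cN(W)_t-\cN(W')_t|_*\le C_R\int_0^t(t-s)^{\ga-1}|W_s-W'_s|_*\,ds ,
\]
with a similar bound for $D\cN(W)$. Thus solutions are unique, bounded families of solutions depend on $h$ in a Lipschitz way, and $\Id-D\cN(W)$ is invertible. By the implicit function theorem, the set of paths for which a solution exists is open, and the solution is analytic on it. This set contains $0$. It is closed, and hence equal to $\cC^\ga$, once we bound $\|W\|_\cX$ in terms of $\|h\|_\ga$. In the rest of the proof, constants may depend on $\|h\|_\ga$.

The contraction principle gives such a bound on some interval $[0,t_0]$. Next, $v=W-h$ is a classical solution of $\partial_tv-\Delta v=a(W)|\nabla v|^2$ in the interior. If $K>\|a\|_\infty$, both $e^{\pm Kv}$ are subsolutions of the heat equation. Comparing with the caloric functions having the same boundary values, we get
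\[
e^{\pm Kv_t}\le e^{\mp Kh_t}+S_t(e^{\pm KG(\vp)}-1)-Z_t(e^{\mp Kh}-1)\le e^{\mp Kh_t}+Cd^{2\ga}.
\]
Hence $|W|\le Cd^{2\ga}$. For $t\ge t_0$, the oscillation of $v$ on the backward parabolic cylinder with top $(t,x)$ and radius $\min(d(x)/2,\sqrt{t_0})$ is therefore at most $Cd(x)^{2\ga}$. We now use the interior gradient estimate \cite[Chapter V, \S3]{LSU}: if $|v|\le1$ and $|\partial_tv-\Delta v|\le K'|\nabla v|^2$ in the unit backward cylinder, then $|\nabla v|\le C(n,K')$ at its top. After rescaling, it yields $|\nabla W_t(x)|\le Cd(x)^{2\ga-1}$, which is the required bound. We set $Y=g(W)$.

For Lipschitz $h$, the Picard iterates of \eqref{eq:main} stay in $\cA_\vp$, because $f(u)-f(0)\in\cA_\vp$ when $u\in\cA_\vp$, and $S_t1\in\cA_\vp$. The last two assertions follow by density.
\end{proof}

The solution of \eqref{eq:main} is by definition $Y=Y(B)$. It is the almost sure limit of the solutions driven by the piecewise linear interpolations of $B$.

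\subsection{A criterion for absolute continuity}

The Cameron--Martin space of $B$ contains the smooth paths vanishing near $0$ (see \cite{DU}), so it is dense in $\cC^\ga$. This is all that we need to know about the Gaussian process $B$. The next statement is a variant of \cite[Section 2]{AKSS}.

\begin{proposition}\label{prop:crit}
Let $\Phi:\cC^\ga\to\R^k$ be real analytic. If $D\Phi(h)$ is onto for some $h$, then $\Phi(B)$ has a density.
\end{proposition}

\begin{proof}
There are orthonormal Cameron--Martin vectors $v_1,\dots,v_k$ such that the analytic function $J(h)=\det(D\Phi(h)v_j)_{j\le k}$ is not identically zero. For each $h$ there is $v$, in a fixed countable dense set of Cameron--Martin vectors, such that $J$ does not vanish identically on $h+\R v$. The zeros $h$ of $J$ which correspond to a given $v$ meet each line parallel to $v$ in a discrete set, so they form a null set. Hence $J(B)\neq0$ almost surely. Write $B=\sum_j\xi_jv_j+B'$, with $\xi$ a standard Gaussian vector independent of $B'$. Given $B'$, the map $\xi\mapsto\Phi(B)$ is a local diffeomorphism near almost every point, and the claim follows.
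\end{proof}

\section{Existence of the joint densities}\label{sec:density}

We now quantify the nonlinearity of $f$. Note that $\vp(\overline\cO)$ is a compact interval containing $0$, and that it contains the values of $S_t\vp$.

\begin{hypothesis}\label{hyp:2}
If $\mu$ is a distribution on $\R$ supported in $G(\vp(\overline\cO))$ and $\langle\mu,a'(\cdot+c)\rangle=0$ for every $c\in\R$, then $\mu=0$.
\end{hypothesis}

\begin{lemma}
Suppose that $f$ is not constant. Hypothesis \ref{hyp:2} holds for every $\vp$ if $f$ has a limit at $+\infty$. It holds for $\vp=0$ if $f$ extends to an entire function.
\end{lemma}

\begin{proof}
Suppose that it fails. In the first case $a$ and $a'$ tend to $0$ at $+\infty$. The Fourier transform of $a'$ is supported in the real zeros of a nonzero entire function. So the convolution of $a'$ with a Schwartz function of compact spectrum is a trigonometric polynomial, with arbitrary real frequencies, which tends to $0$. It must vanish, whence $a=0$ and $f$ is constant.

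In the second case $a'$ solves a linear differential equation with constant coefficients. Thus $a$ is entire, and so is $g$, since $g''=ag'$. The flow of $f$ is then a one-parameter group of automorphisms of $g(\C)$, which is $\C$ or $\C$ minus a point by Picard's theorem. Hence $f$ is affine, and therefore constant.
\end{proof}

Assume Hypothesis \ref{hyp:2}. Fix $0\le T_0<T$ and measures $\ell_1,\dots,\ell_k$, and view $\ell=(\ell_1,\dots,\ell_k)$ as a map from $\cC_0$ to $\R^k$. Up to and including Proposition \ref{prop:rank}, we suppose that the following degeneracy occurs:
\begin{equation}\label{eq:deg}
\begin{gathered}
\text{for every $h\in\cC^\ga$, the restriction of $D(\ell Y_T)(h)$}\\
\text{to the paths vanishing on $[0,T_0]$ is not onto.}
\end{gathered}
\end{equation}
We will deduce that $\ell_1,\dots,\ell_k$ are linearly dependent on $\cA_\vp$.

\subsection{Null families of vector fields}

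A \emph{field} is a map $V:\cD\to\cD'$ which extends, for some $j$, to a smooth map from $\dom(\Delta^j)$ to its dual. A polynomial field is \emph{regular} if it maps $\cD$ continuously into $\cD$. Elements of $\cD'$ are identified with constant fields.

A \emph{word} consists of times $T_0<t_1<\dots<t_m<T$, fields $V_1,\dots,V_m$ called its letters, and a set $I\subset\{1,\dots,m\}$ of $k$ marked indices. With $t_0=0$, $t_{m+1}=T$ and $s_j=t_{j+1}-t_j$, we set
\begin{align*}
U(\theta)&=S_{s_m}\circ(\Id+\theta_mV_m)\circ S_{s_{m-1}}\circ\dots\circ(\Id+\theta_1V_1)(S_{s_0}\vp),\\
M&=\Big(\prod_{j\notin I}\partial_{\theta_j}\Big)\det\big(\partial_{\theta_i}\ell U(\theta)\big)_{i\in I}\,\Big|_{\theta=0}.
\end{align*}
Each $\theta_j$ is differentiated exactly once. So $M$ is linear in each letter, and for any $j$ the chain rule writes it as a finite sum
\begin{equation}\label{eq:slot}
M=\sum\big\langle S_{s_j}\xi,\ D^rV_j(S_{t_j}\vp)(S_{s_{j-1}}w_1,\dots,S_{s_{j-1}}w_r)\big\rangle ,
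\end{equation}
where $r<m$ and $\xi,w_1,\dots,w_r\in\cD'$ depend neither on $V_j$ nor on $t_j$. A family of fields is \emph{null} if $M=0$ for every word whose letters belong to it.

Let $\Lambda=-\Delta1\in\cD'$. Thus $\langle\Lambda,\xi\rangle=\int_{\partial\cO}\partial_\nu\xi$, where $\nu$ is the inner normal.

\begin{lemma}\label{lem:needle}
The constant field $\Lambda$ and the fields $u^p|\nabla u|^2$, $p\ge0$, form a null family.
\end{lemma}

\begin{proof}
\emph{Step 1: paths with jumps.} For $T_0<\tau_1<\dots<\tau_N<T$, the map
\begin{equation}\label{eq:jump}
c\in\R^N\longmapsto\ell\,S_{T-\tau_N}\psi_{c_N}S_{\tau_N-\tau_{N-1}}\cdots\psi_{c_1}S_{\tau_1}\vp
\end{equation}
has rank less than $k$ everywhere. Indeed, let $h$ vary linearly by $c_j$ on $[\tau_j,\tau_j+\eta]$ and be constant elsewhere. On such an interval, $y_\sigma=Y_{\tau_j+\eta\sigma}(h)$ solves
\[
y_\sigma=S_{\eta\sigma}y_0+c_j\int_0^\sigma S_{\eta(\sigma-r)}f(y_r)\,dr,\qquad 0\le\sigma\le1 .
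\]
As $\eta\to0$, Gronwall's lemma and the strong continuity of $S$ show that $y$ converges in $L^2$ to the solution of $\dot y=c_jf(y)$. The same argument applies to the derivatives in $c$, which are uniformly bounded and solve the linearized equation. The last semigroup turns this into uniform convergence. So the Jacobian of \eqref{eq:jump} is a limit of matrices which have rank less than $k$ by \eqref{eq:deg}.

\smallskip

\emph{Step 2: a short excursion.} Write $\chi=\psi_c$, $\kappa=\chi(0)$ and $b_\tau=1-S_\tau1$. For $u\in C^2(\overline\cO)\cap\cC_0$, we study
\[
Q_\tau(c,u)=\tau^{-1}\big[\chi^{-1}(S_\tau\chi(u))-S_\tau u\big].
\]
We have $S_\tau\chi(u)=\chi(u)-\kappa b_\tau+\int_0^\tau S_r\Delta(\chi(u))\,dr$. Since $|u|\le Cd$, Taylor's formula gives
\[
Q_\tau(c,u)=\tau^{-1}\chi^{-1}(\kappa-\kappa b_\tau)+O(\tau^{-1}d\,b_\tau)+\frac{\Delta(\chi(u))}{\chi'(u)}-\Delta u+o(1),
\]
where $o(1)$ is bounded and tends to $0$ pointwise in $\cO$. Test this against $\xi\in\cD$, which satisfies $|\xi|\le C\|\xi\|_{C^1}d$. By \eqref{eq:one}, the second term contributes $O(\sqrt\tau)$. For the first one we use normal coordinates at the boundary. By Brownian scaling, $b_\tau(x+r\sqrt\tau\,\nu)\to1-\erf(r/2)$ for $x\in\partial\cO$, and \eqref{eq:one} provides the domination. Therefore $Q_\tau(c,u)$ converges weakly to
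\[
V^c(u)=\alpha_c(u)|\nabla u|^2+\beta(c)\Lambda,
\]
where
\[
\alpha_c=\frac{\chi''}{\chi'}=\frac{a(G+c)-a(G)}{f},\qquad\beta(c)=\int_0^\infty r\,\chi^{-1}\big(\kappa\erf(r/2)\big)\,dr .
\]
The same estimates give $|\langle Q_\tau(c,u),\xi\rangle|\le C\|\xi\|_{C^1}$, uniformly for small $\tau$ and for $(c,u)$ in a complex neighbourhood of any real point. After applying $S_s$ with $s>0$, the convergence holds in every $\dom(\Delta^j)$.

\smallskip

\emph{Step 3: the fields $V^c$ form a null family.} Fix the times and marked indices of a word. Define $U_\tau(\theta,c)$ as $U(\theta)$, with $S_{s_j}\circ(\Id+\theta_jV_j)$ replaced by $S_{s_j}+\theta_jS_{s_j-\tau}Q_\tau(c_j,\cdot)$, and let $J_\tau=\det(\partial_{c_i}\ell U_\tau)_{i\in I}$. When $\theta_j=\tau$, the $j$-th factor is $S_{s_j-\tau}\psi_{-c_j}S_\tau\psi_{c_j}$. By Step 1, $J_\tau$ thus vanishes for $\theta\in\{0,\tau\}^m$, so that
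\[
\tau^{-m}\int_{[0,\tau]^m}\partial_{\theta_1}\cdots\partial_{\theta_m}J_\tau(\theta,c)\,d\theta=0 .
\]
By Step 2, the functions $U_\tau$ are holomorphic and uniformly bounded near $(0,c)$, and they converge at real points. Hence they converge with all their derivatives, and the limit $J_0$ of $J_\tau$ satisfies $\partial_{\theta_1}\cdots\partial_{\theta_m}J_0(0,c)=0$. The column of index $i$ in $J_0$ has the factor $\theta_i$. So this derivative is the quantity $M$ for the letters $V^{c_j}$, $j\notin I$, and $\partial_cV^{c_i}$, $i\in I$. Integrating in each marked $c_i$ from $0$, where $V^0=0$, we obtain the claim.

\smallskip

\emph{Step 4: linear combinations.} For letters of the form $\alpha(u)|\nabla u|^2+\beta\Lambda$, formula \eqref{eq:slot} shows that $M$ is multilinear and continuous for the seminorm $|\beta|+\sum_{r\le m}\sup_{\vp(\overline\cO)}|\alpha^{(r)}|$. It remains to see that the pairs $(\alpha_c,\beta(c))$ span a dense subspace of $C^\infty(\R)\times\R$ for this seminorm. If not, the Hahn--Banach theorem gives a distribution $\mu$ supported in $G(\vp(\overline\cO))$ and a number $\varsigma$, not both zero, such that
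\[
\langle\mu,a(\cdot+c)-a\rangle+\varsigma\beta(c)=0\qquad\text{for all }c.
\]
The first term is bounded in $c$. On the other hand $\chi^{-1}(\kappa)=0$, $(\chi^{-1})'\ge\inf f/\sup f$ and $|\kappa|\ge|c|\inf f$, so $|\beta(c)|\ge|c|/C$. Thus $\varsigma=0$. Differentiating in $c$, we contradict Hypothesis \ref{hyp:2}.
\end{proof}

Being null is a property of finite subfamilies. We may therefore fix a maximal null family $\cV$ of polynomial fields containing those of Lemma \ref{lem:needle}. We write $[V,W](u)=DV(u)W(u)-DW(u)V(u)$, which is the commutator when $V$ and $W$ are linear.

\begin{lemma}\label{lem:rules}
\emph{(i)} $\cV$ is a vector space. If $V_i\in\cV$ have bounded degrees, $V$ is a polynomial field and $V_i(u)\to V(u)$ weakly in $\cD'$ for every $u\in\cD$, then $V\in\cV$.

\noindent\emph{(ii)} If $V\in\cV$, then $[\Delta,V]\in\cV$.

\noindent\emph{(iii)} If $\Delta^i\circ V\in\cV$ for all $i\ge0$, then $P_\la\circ V\in\cV$ for all $\la$.

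\noindent\emph{(iv)} If $V,W\in\cV$, and either both are regular or $W$ is a constant in $\cD$, then $[V,W]\in\cV$.
\end{lemma}

\begin{proof}
Let $V'$ be the field to be added. By maximality it suffices to prove that $\cV\cup\{V'\}$ is null, and we argue by induction on the number of occurrences of $V'$ in a word. Let $V_j=V'$. By the induction hypothesis, $M$ vanishes when this letter is replaced by letters of $\cV$ placed at times close to $t_j$.

Assertion (i) follows from \eqref{eq:slot}, since the derivatives of $V_i$ converge by polarization. For (ii), take $V_j=V$ and differentiate \eqref{eq:slot} in $t_j$: this replaces $V$ by $-[\Delta,V]$. For (iii), take $V_j=V$ and write $S_s$ in place of $S_{s_j}$ in \eqref{eq:slot}. We get a Dirichlet series in $s>0$ all of whose derivatives vanish at $s_j$. Hence all its coefficients vanish.

For (iv), take $V_j=V$ and insert $W$ as an unmarked letter, with parameter $\theta'$, at time $t_j-\varepsilon$ or at time $t_j+\varepsilon$. Both words have $M=0$. Our assumptions allow us to let $\varepsilon\to0$, because $S$ is strongly continuous on $\cD$. Modulo $\theta_j^2$ and $\theta'^2$,
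\[
(\Id+\theta_jV)\circ(\Id+\theta'W)-(\Id+\theta'W)\circ(\Id+\theta_jV)=\theta_j\theta'[V,W].
\]
So, whether $j$ is marked or not, the difference of the two limits is the value of $M$ for $V_j=[V,W]$.
\end{proof}

\subsection{Fields created by the boundary}

Let $\Omega=\{x\in\cO:\nabla e_1(x)\ne0\}$. It has full measure, since $e_1$ is analytic. Let $\cB$ be the algebra of smooth functions on $\Omega$ which are $0$-basic, that is, constant on the classes of $\sim_0$. Let $\cB_c$ be the ideal of those with compact support in $\Omega$. Functions of $e_1|\nabla e_1|^2$ provide elements of $\cB_c$ equal to $1$ on any given compact subset of $\Omega$.

\begin{lemma}\label{lem:nem}
For $A\in\cB_c$ and $p\ge0$, the field $u\mapsto Au^p$ belongs to $\cV$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the eigenfunctions which belong to $\cV$ as constant fields. By Lemma \ref{lem:rules} (ii) and (iii), $P_\la w\in E$ for every constant $w\in\cV$. Taking $w=\Lambda$, we see that $P_\la1\in E$ for all $\la$.

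Let $v\in E$ and $p\ge2$. Bracketing $u^{p-2}|\nabla u|^2$ with $v$ a total of $p$ times gives $v^{p-2}|\nabla v|^2\in\cV$, so this function lies in $\overline E$. Let $\xi$ be an eigenfunction orthogonal to $E$, with eigenvalue $\la$, and put $v_t=S_tv\in E$. Then
\[
\frac d{dt}\langle\xi,v_t^p\rangle=\big\langle\xi,\Delta(v_t^p)-p(p-1)v_t^{p-2}|\nabla v_t|^2\big\rangle=-\la\langle\xi,v_t^p\rangle .
\]
As $\|v_t^p\|_\infty\le C_pe^{-p\la_1t}$, we get $\langle\xi,v^p\rangle=0$ whenever $p\la_1>\la$. The image of $\xi\,dx$ under $v$ is thus a compactly supported measure whose high moments all vanish. By the Weierstrass theorem it is carried by $\{0\}$, and so $\langle\xi,v^2\rangle=0$. Hence $v^2\in\overline E$. By polarization and Lemma \ref{lem:alg} (iii), $\cA_0\subset\overline E$. In particular $\cB_c\subset\cV$, by Lemma \ref{lem:rules} (i).

For a polynomial $\chi$, let $N_\chi(u)=\chi(u)|\nabla u|^2$. If $v,w\in\cB_c$, Lemma \ref{lem:rules} (iv) shows that $\cV$ contains
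\[
D^2N_\chi(u)(v,w)-DN_{\chi'}(u)(vw)=2\chi(u)\nabla v\cdot\nabla w .
\]
Finally $2\nabla(Ay)\cdot\nabla y-\nabla A\cdot\nabla(y^2)=2A|\nabla y|^2$. Choosing $y\in\cB_c$ equal to $e_1$ near $\supp A$, we obtain $A|\nabla e_1|^2\chi(u)\in\cV$. It remains to replace $A$ by $A|\nabla e_1|^{-2}$.
\end{proof}

\subsection{Linear fields}

We now identify functions with multiplication operators.

\begin{lemma}\label{lem:lin}
For $A,A'\in\cB_c$ and every $\la$, the linear fields $AP_\la$ and $AP_\la A'$ belong to $\cV$.
\end{lemma}

\begin{proof}
Let $\fg$ be the smallest Lie algebra of differential operators which contains $\cB_c$ and is stable under $[\Delta,\cdot]$. Its elements preserve $\cB$ and have compact support in $\Omega$, and $\fg\subset\cV$ by Lemmas \ref{lem:rules} and \ref{lem:nem}. Using cutoffs, we see that $\fg$ is also stable under brackets with $y$ and $[\Delta,y]$ for $y\in\cB$. Let $\fm$ be the space of differential operators $P$ on $\Omega$ such that $\cB_cP\subset\fg$. It contains $\cB$ and is a left and right $\cB$-module, and its compactly supported elements lie in $\fg$.

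For $y\in\cB$ and a field $Q$ of symmetric matrices, write
\[
X_y=\nabla y\cdot\nabla,\qquad\Delta_Q=\dv(Q\nabla\,\cdot),\qquad L_yQ=X_yQ-(\nabla^2y)Q-Q\nabla^2y .
\]
A formally symmetric second order operator with principal part $Q$ differs from $\Delta_Q$ by a function, namely its value on $1$. If $\Delta_Q$ preserves $\cB$, we therefore have
\begin{equation}\label{eq:symb}
[\Delta,[\Delta,y]]=4\Delta_{\nabla^2y},\qquad[[\Delta,y],\Delta_Q]=2\Delta_{L_yQ}\qquad\text{modulo }\cB .
\end{equation}

\smallskip

\emph{Step 1: $X_z\in\fm$ for $z\in\cB$, and $X_{e_1}^2\in\fm$.} For $y\in\cB$ and $v\in\cB_c$ we have
\begin{equation}\label{eq:diff}
\sum_{j=0}^3(-1)^j\binom3jL_{y^{4-j}/(4-j)}\nabla^2(y^jv)=-18\,v\,|\nabla y|^2\,\nabla y\otimes\nabla y .
\end{equation}
(Alternating sums of this type are the differentiators of Billig and Futorny \cite{BF}.) Indeed, the Lie derivative of the contravariant tensor $\nabla^2w$ along $b\nabla y$ is a bidifferential operator of total order three in $(b,w)$. Its top order part is
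\[
b\,X_y\nabla^2w-\nabla y\otimes(\nabla^2w\,\nabla b)-(\nabla^2w\,\nabla b)\otimes\nabla y .
\]
The sum in \eqref{eq:diff} applies it to $(y(x_1)-y(x_2))^3v(x_2)$ and restricts to $x_1=x_2$. Only the top order part survives. It is multiplied by $3!\,v$, with each derivative on $b$ replaced by $\nabla y$ and each derivative on $w$ by $-\nabla y$. This gives \eqref{eq:diff}.

By \eqref{eq:symb}, $\Delta_Q\in\fg$ when $Q$ is the right-hand side of \eqref{eq:diff}. Take $y=e_1+tz$, look at the coefficients of $t^0$ and $t^1$, and use that $|\nabla e_1|^{-2}\in\cB$. We find that $\Delta_Q\in\fg$ for
\[
Q=v\,\nabla e_1\otimes\nabla e_1\qquad\text{and}\qquad Q=v\,(\nabla e_1\otimes\nabla z+\nabla z\otimes\nabla e_1).
\]
Since $[\Delta_Q,e_1]=2(Q\nabla e_1)\cdot\nabla$ modulo $\cB_c$, we get $X_{e_1}\in\fm$ and then $X_z\in\fm$. The first choice of $Q$ now gives $X_{e_1}^2\in\fm$.

\smallskip

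\emph{Step 2: $\fm$ is an associative algebra.} Let $\delta P=[P,e_1]$. This is a derivation which preserves $\fm$ and lowers the order. The identity
\[
\delta(KP)=[P,e_1K]-[Pe_1,K],
\]
applied to $AK$ and $A'P$ with $A'=1$ near $\supp A$, shows that $\delta(\fm\cdot\fm)\subset\fm$. Here $\fm\cdot\fm$ is the span of the products. The operator $X=|\nabla e_1|^{-2}X_{e_1}$ satisfies $\delta X=1$, and $X,X^2\in\fm$ by Step 1. As $\delta(X^jX^2)=(j+2)X^{j+1}$, all the powers of $X$ lie in $\fm$. For any differential operator $Z$ we have the finite telescoping sum
\begin{equation}\label{eq:prim}
Z=\delta\Big(\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}X^{j+1}\delta^jZ\Big).
\end{equation}
If $Z=X^iK$ with $K\in\fm$, the sum belongs to $\fm\cdot\fm$, so $X^i\fm\subset\fm$. It follows that the sum belongs to $\fm\cdot\fm$ for every $Z\in\fm\cdot\fm$. Hence $\fm\cdot\fm\subset\fm$.

\smallskip

\emph{Step 3: $\det(\nabla^2e_1)\in\cB$ and $\det(\nabla^2e_1)\Delta\in\fm$.} Since $A[\Delta,P]=[\Delta,AP]-[\Delta,A]P$, the algebra $\fm$ is stable under $[\Delta,\cdot]$. So $\cQ=\{Q:\Delta_Q\in\fm\}$ contains $\nabla^2y$ and is stable under $L_y$, for all $y\in\cB$. It is a $\cB$-module, because $b\Delta_Q+\Delta_Qb=2\Delta_{bQ}$ modulo $\cB$.

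We claim that $\Xi^j\in\cQ$ and $\tr\Xi^j\in\cB$ for all $j\ge1$, whenever $\Xi=\nabla^2y$ with $y\in\cB$. This is true for $j=1$. Assume it for some $j$ and all $y$. Put $z=|\nabla y|^2/2$, so that $\nabla^2z=X_y\Xi+\Xi^2$, and let $R$ be the coefficient of $t$ in $(\nabla^2(y+tz))^j$. Then $R\in\cQ$, $\tr R\in\cB$ and
\[
L_y\Xi^j=R-(j+2)\Xi^{j+1},\qquad X_y\tr\Xi^j=\tr R-j\tr\Xi^{j+1},
\]
which proves the claim for $j+1$. By Newton's identities and the Cayley--Hamilton theorem, $\det\Xi\in\cB$ and $(\det\Xi)\Id\in\cQ$. Subtracting $X_{\det\Xi}$ from the corresponding operator, we get $(\det\Xi)\Delta\in\fm$.

\smallskip

\emph{Step 4.} Maximizing $e_1(x)-\xi\cdot x$ for small $\xi$ shows that $\nabla e_1(\cO)$ is a neighbourhood of $0$. By Sard's theorem the analytic function $\det\nabla^2e_1$ is not identically zero, so it is nonzero almost everywhere. Let $A\in\cB_c$ be supported where it is nonzero, and choose $A'$ of the same kind, equal to $1$ near $\supp A$. Then $\Delta^iA=(A'\Delta)^iA\in\fg$ for all $i$, and Lemma \ref{lem:rules} (iii) gives $P_\la A\in\cV$. By Lemma \ref{lem:rules} (i), this extends to every $A\in\cB_c$. Finally $AP_\la A'=[A,P_\la A']+P_\la A'A\in\cV$ for all $A,A'\in\cB_c$, and we let $A'$ tend boundedly to $1$.
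\end{proof}

\subsection{Existence of the densities}

We can now bring in the initial condition.

\begin{proposition}\label{prop:rank}
Under \eqref{eq:deg}, the measures $\ell_1,\dots,\ell_k$ are linearly dependent on $\cA_\vp$.
\end{proposition}

\begin{proof}
Let $\cP$ be the space of polynomial maps $F:\cD\to C^\infty(\overline\cO)$ which depend on finitely many components $P_\la u$ and satisfy $AF\in\cV$ for all $A\in\cB_c$. It contains the constant $1$ and the maps $P_\la$, by Lemmas \ref{lem:nem} and \ref{lem:lin}. We claim that $\cP$ is stable under pointwise products and under $F\mapsto P_\la\circ F$.

Complexify $\cV$ and set $R=\zeta\exp(i\omega e_1)$, where $\zeta\in\cB_c$ equals $1$ on $\supp A$. As $\omega\to\infty$, $R$ stays bounded and tends weakly to $0$ in $L^2$. So each $P_\la(Rw)$ tends to $0$ for fixed $w\in L^2$, and the same holds for $\bar R$. For $F,F'\in\cP$ we have, in $L^2$ and for each $u\in\cD$,
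\begin{align*}
[A\bar Ru^2,RF]&=2AuF-R\,DF(A\bar Ru^2)\longrightarrow2AuF,\\
[A\bar RuF,RF']&=AFF'+A\bar Ru\,DF(RF')-R\,DF'(A\bar RuF)\longrightarrow AFF',\\
[AP_\la\bar R,RF]&=AP_\la(\zeta^2F)-R\,DF(AP_\la(\bar Ru))\longrightarrow AP_\la(\zeta^2F).
\end{align*}
All these fields are regular. By Lemma \ref{lem:rules}, the first line gives $AuF\in\cV$ for all $A\in\cB_c$. The second line then gives $FF'\in\cP$. The third one gives $P_\la\circ F\in\cP$, after letting $\zeta\to1$. This proves the claim.

Fix $s\in(T_0,T)$. Consider words with exactly $k$ letters, all marked, and let their times tend to $s$. We obtain
\[
\det\big(\ell\,S_{T-s}V_j(S_s\vp)\big)_{j\le k}=0\qquad\text{for all }V_1,\dots,V_k\in\cV .
\]
Hence a nontrivial linear combination $\ell_*$ of the $\ell_j$ annihilates $S_{T-s}V(S_s\vp)$ for all $V\in\cV$. Letting $A\to1$, we see that $\ell_*\circ S_{T-s}$ vanishes on $\mathcal R=\{F(S_s\vp):F\in\cP\}$.

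Now $\mathcal R$ is an algebra, it is stable under each $P_\la$, and it contains $1$ and each $P_\la\vp$. Let $E$ be the span of the eigenfunctions which lie in $\mathcal R$. Then $\mathcal R\subset\overline E$, so Lemma \ref{lem:alg} (iii) applies, and the uniform closure of $E$ contains $\cA_\vp$. Since $\ell_*$ vanishes on $S_{T-s}E=E$, it vanishes on $\cA_\vp$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, and let $H\in(0,1)$. Let $0<T_1<\dots<T_r$, and for each $i\le r$ let $\ell_{i,1},\dots,\ell_{i,k_i}$ be measures. The random vector
\[
\Big(\int_\cO Y_{T_i}\,d\ell_{i,j}\Big)_{i\le r,\ j\le k_i}
\]
has a density if and only if, for each $i$, the measures $\ell_{i,1},\dots,\ell_{i,k_i}$ are linearly independent on $\cA_\vp$. Otherwise its law is carried by a hyperplane.

In particular, for $t_j>0$ and $x_j\in\cO$, the vector $(Y_{t_1}(x_1),\dots,Y_{t_k}(x_k))$ has a density unless $t_i=t_j$ and $x_i\sim_\vp x_j$ for some $i\ne j$. In that case these two coordinates are almost surely equal.
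\end{theorem}

\begin{proof}
The condition is necessary because $Y_t\in\cA_\vp$. Conversely, suppose that it holds, and set $T_0=0$. By Proposition \ref{prop:rank}, property \eqref{eq:deg} fails for the $i$-th family on the interval $(T_{i-1},T_i)$. So there are $k_i$ directions, vanishing on $[0,T_{i-1}]$, along which the Jacobian determinant $J_i(h)$ of the $i$-th group of coordinates is a nonzero analytic function of $h$. These directions do not affect the earlier groups. The Jacobian matrix of the whole vector along all the chosen directions is therefore block triangular. Its determinant $\prod_iJ_i$ is not identically zero, and Proposition \ref{prop:crit} applies. Finally, Dirac masses at inequivalent points are linearly independent on $\cA_\vp$, since this algebra separates them and vanishes at none of them.
\end{proof}

\section{Symmetries of the domain}\label{sec:geom}

Let $\Gamma_\vp$ be the group of Euclidean isometries $\sigma$ such that $\sigma\cO=\cO$ and $\vp\circ\sigma=\vp$. Every element of $\cA_\vp$ is $\Gamma_\vp$-invariant. We now ask whether the converse holds.

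\subsection{Dimension at most three}

\begin{lemma}\label{lem:ext}
Let $\sigma$ be a Euclidean isometry. Suppose that there is a nonempty open subset of $\cO\cap\sigma^{-1}\cO$ on which $F\circ\sigma=F$ for every eigenfunction $F\in\cA_\vp$. Then $\sigma\in\Gamma_\vp$.
\end{lemma}

\begin{proof}
By analyticity, these identities hold on a connected component $O$ of $\cO\cap\sigma^{-1}\cO$. A point $x\in\partial O\cap\cO$ would satisfy $\sigma x\in\partial\cO$, hence $e_1(x)=e_1(\sigma x)=0$, which is impossible. So $O=\cO$, and the same argument applies to $\sigma^{-1}$. By Lemma \ref{lem:alg} (i), $\sigma$ fixes every element of $\cA_\vp$, and in particular $\vp$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\Theta$ be a countable family of analytic functions on an open set $O\subset\R^p$. Suppose that it contains functions $y_1,\dots,y_p$ with everywhere independent gradients, and the functions $\nabla y_i\cdot\nabla y_j$. Then for almost every $x\in O$, every $x'\in O$ with $\Theta(x')=\Theta(x)$ is the image of $x$ under a Euclidean isometry $\sigma$ such that $\Theta\circ\sigma=\Theta$ near $x$.
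\end{lemma}

\begin{proof}
The set $\{(x,x'):y(x)=y(x')\}$ is a countable union of graphs of analytic diffeomorphisms $\sigma$ defined on balls. For each of them, the equality $\Theta\circ\sigma=\Theta$ holds either on a null set or on the whole ball. In the second case $\sigma$ preserves the coordinates $y_i$ and their Gram matrix, so it is an isometry.
\end{proof}

\begin{theorem}\label{thm:geom}
If $n\le3$, then $\cA_\vp$ is the algebra of all $\Gamma_\vp$-invariant functions in $\cC_0$.
\end{theorem}

\begin{proof}
It suffices to find a set of full measure in which equivalent points lie in the same $\Gamma_\vp$-orbit. Indeed, let $F\in\cC_0$ be invariant. On each compact subset of that set, the Stone--Weierstrass theorem approximates $F$ uniformly by elements of $\cA_\vp$, which we can truncate at height $\|F\|_\infty+1$. So $F$ lies in the $L^2$ closure of $\cA_\vp$. Then $S_tF\in\cA_\vp$, and $F\in\cA_\vp$.

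Let $\cB^\omega$ be the algebra of analytic $\vp$-basic functions on $\cO$, and let $r\ge1$ be the largest number of its elements whose gradients are independent at some point. Choose such elements $y_1,\dots,y_r$, and let $\varpi\in\cB^\omega$ be their Gram determinant. The set $O=\{\varpi>0\}$ has full measure and is a union of classes. Let $\Theta$ consist of a basis of the eigenfunctions in $\cA_\vp$, the $y_i$ and the $\nabla y_i\cdot\nabla y_j$.

\smallskip

\emph{Case $r=n$.} Apply Lemmas \ref{lem:rigid} and \ref{lem:ext}.

\smallskip

\emph{Case $r=1<n$.} Near a connected component of a regular level set of $e_1$, every element of $\cB^\omega$ is a function of $e_1$. This applies to $|\nabla e_1|^2$ and to the mean curvature of the level sets, which is $\vp$-basic by Lemma \ref{lem:alg} (ii). By Alexandrov's theorem \cite{Ale}, a compact connected embedded hypersurface of constant mean curvature is a sphere. So our component is a sphere, and the neighbouring level sets, being parallel to it, are concentric spheres. By Lemma \ref{lem:ext}, $\Gamma_\vp$ contains all the rotations about their centre. The mean curvature determines the radius, so equivalent points of $\{\nabla e_1\neq0\}$ lie on the same sphere.

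\smallskip

\emph{Case $r=2$, $n=3$.} The connected components of the fibres of $y=(y_1,y_2)$ in $O$ are curves along which all the elements of $\cB^\omega$ are constant. As this applies to $e_1$ and $\varpi$, these curves are compact. Near one of them, $y$ is a Riemannian submersion with circle fibres, for the metric $\mathsf g$ whose inverse matrix is $(\nabla y_i\cdot\nabla y_j)$. Let $N$, $\kappa$ and $L$ be the unit tangent, the curvature vector and the length of the fibres. We have
\[
\kappa\cdot\nabla y_i=\Delta_{\mathsf g}y_i-\Delta y_i .
\]
The right-hand side is obtained from $y_1,y_2$ by algebraic operations, Laplacians and scalar products of gradients. So $\kappa\cdot\nabla y_i$ and $|\kappa|$ are $\vp$-basic on $O$. In particular, the first variation of length gives $\kappa=-\nabla\log L$.

It follows that $K=LN$ is a Killing field. Indeed $\nabla_NK\cdot N=0$, and for $X\perp N$ we have $\nabla_XK\cdot X=0$ because the submersion is Riemannian, while $\nabla_NK\cdot X+\nabla_XK\cdot N=L\,\kappa\cdot X+\nabla L\cdot X=0$. Having closed orbits, $K$ generates the rotations about an axis. These belong to $\Gamma_\vp$ by Lemma \ref{lem:ext}, and the distance $\varrho=1/|\kappa|$ to the axis is $\vp$-basic on $O$.

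Apply Lemma \ref{lem:rigid} to $\Theta\cup\{\varrho\}$ on the intersection of $O$ with a meridian half-plane. The isometries that it provides preserve $\varrho$, so they act as $z\mapsto\pm z+z_0$ on the axial coordinate. They extend to isometries of $\R^3$, which lie in $\Gamma_\vp$ by Lemma \ref{lem:ext}.
\end{proof}

\begin{corollary}
Let $n\le3$, $H\in(0,1)$ and $t>0$, and assume Hypotheses \ref{hyp:1} and \ref{hyp:2}. Then $(Y_t(x_1),\dots,Y_t(x_k))$ has a density if and only if $x_1,\dots,x_k$ lie in distinct orbits of $\Gamma_\vp$. If $\Gamma_\vp$ is trivial, then $(\int Y_t\,d\ell_j)_{j\le k}$ has a density for all linearly independent measures $\ell_1,\dots,\ell_k$.
\end{corollary}

On the interval $(0,1)$ considered in \cite{DT}, the values of $Y_t$ at distinct points therefore have a joint density, except when $\vp(x)\equiv\vp(1-x)$ and two of the points add up to $1$.

\subsection{A hidden symmetry}

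In high dimension, the algebra $\cA_\vp$ cannot be replaced by a group.

\begin{proposition}\label{prop:hopf}
There is a smooth bounded domain $\cO\subset\R^{16}$ with a finite isometry group, such that the solution started from $\vp=0$ is almost surely constant on each member of a family of $7$-dimensional spheres which partitions $\cO\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $R_0,\dots,R_8$ be symmetric $16\times16$ matrices with $R_iR_j+R_jR_i=2\delta_{ij}\Id$. They generate the full matrix algebra. The map $\pi(x)=(R_ix\cdot x)_{0\le i\le8}$ satisfies $|\pi(x)|=|x|^2$, and it restricts to the Hopf fibration $S^{15}\to S^8$, whose fibres are $7$-spheres (see \cite{Rad}). Fix distinct positive numbers $a_0,\dots,a_8$, and let $\cO=\{q<1\}$ with $q=\sum_ia_i\pi_i^2$.

We have $\Delta\pi_i=0$ and $\nabla\pi_i\cdot\nabla\pi_j=4|\pi|\delta_{ij}$. By It\^o's formula, the image under $\pi$ of a Brownian motion started at $x\ne0$ solves a closed equation, whose coefficients are smooth away from the origin, which it does not hit. So its law up to the exit time from $\pi(\cO)$ only depends on $\pi(x)$. Hence the elements of $\cC_0$ which are functions of $\pi$ form a closed algebra that contains $S_t1$ and is stable under $S_t$. This algebra contains $\cA_0$, and therefore $Y_t$.

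An isometry $\sigma$ of $\cO$ fixes the centroid $0$, so it is linear and preserves the homogeneous polynomial $q$. The critical points of $q$ on $S^{15}$ with critical value $a_i$ are the unit eigenvectors of $R_i$. Thus $\sigma R_i\sigma^{-1}=\pm R_i$ for each $i$. These nine signs determine $\sigma$ up to a factor $\pm1$, so the isometry group is finite.
\end{proof}

\end{document}
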